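\documentclass{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cXe}{\mathcal{X}_{\mathbf 1}}
\newcommand{\cAp}{\mathcal{A}_{\mathrm{prin}}}
\newcommand{\lb}{\mathcal{L}}
\newcommand{\tf}{\vartheta}
\newcommand{\seed}{\mathbf{s}}
\newcommand{\Iuf}{I_{\mathrm{uf}}}
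\newcommand{\UT}{\mathrm{UT}}
\newcommand{\spn}{\operatorname{span}_{\vartheta}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\up}{up}

\title[Positivity of Newton--Okounkov bodies]
{Lowest terms and positivity of Newton--Okounkov bodies for cluster varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a partial minimal model of a scheme with a cluster structure.
Bossinger, Cheung, Magee and N\'ajera Ch\'avez proved that the
Newton--Okounkov body of a boundary divisor on $Y$ is a positive set, provided
the section ring has a graded theta basis and the reference section is suitably
chosen. We derive their theorem from the fact that the theta function $\tf_m$
has lowest term $z^m$. The proof involves no construction with broken lines,
and it treats $\cA$, $\cX$, quotients of $\cA$ and fibres of $\cX$ at once.

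The same argument gives their theorem on line bundles and their wall-crossing
formula, which were originally deduced from the equivalence of positivity and
broken line convexity. We also show that one of the two conditions on the
reference section is redundant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A polarized toric variety and its polytope determine each other. Gross,
Hacking, Keel and Kontsevich \cite[\S8]{GHKK} extended one direction of this
correspondence to a cluster variety $\cV$. Theta functions take the place of
characters, and compactifications of $\cV$ are built from \emph{positive}
polytopes, those whose dilations are compatible with the multiplication of
theta functions. Bossinger, Cheung, Magee and N\'ajera Ch\'avez \cite{BCMN}
obtained the opposite direction by means of Newton--Okounkov bodies
\cite{KK,LM}. The purpose of this note is to give a simpler proof of their
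result. We work over an algebraically closed field $\Bbbk$ of characteristic
zero.

\subsection{Positive Newton--Okounkov bodies}
Let $\cV$ be a cluster variety of type $\cA$ or $\cX$, a quotient of $\cA$ or a
fibre of $\cX$. As in \cite{BCMN}, we assume that $\cV$ satisfies the full
Fock--Goncharov conjecture, and we fix a seed $\seed$ with a cluster valuation
$\nu_\seed$. Let $V$ be a scheme with a cluster structure of type $\cV$. The
main theorem is the following.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $V\subset Y$ be a partial minimal model and $D'$ a Weil divisor supported
on its boundary, whose section ring has a graded theta basis. Let $\tau$ be a
non-zero section of $\cO(D')$ such that the inverse of $\tf_{\nu_\seed(\tau)}$
is a theta function. Then $\Delta_{\nu_\seed}(D',\tau)$ is a positive rational
polyhedron. It is a polytope if $Y$ is projective.
\end{theorem*}

This contains \cite[Theorem 6.11]{BCMN}, where $\nu_\seed(\tau)$ is required to
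lie in a linear subset and that subset is required to act linearly. The first
requirement implies our hypothesis by definition, and the second is not needed.
The companion result \cite[Theorem 6.21]{BCMN} concerns a projective variety
$Y$ whose universal torsor $\UT_Y$ carries the cluster structure.

\begin{theorem*}[Theorem \ref{thm:lb} and Proposition \ref{prop:quotient}]
Let $V\subset\UT_Y$ be a partial minimal model of type $\cA$ with enough theta
functions, and let $H$ be a lattice with the Picard property. For every line
bundle $\lb$ on $Y$, the body $\Delta_{\nu_\seed}(\lb)$ is the slice of weight
$[\lb]$ of the superpotential cone, and it is a positive polytope. Moreover,
$Y$ is a minimal model of a scheme with a cluster structure of type $\cA/T_H$.
\end{theorem*}

\subsection{Lowest terms in place of broken lines}
We keep the plan of \cite[Theorem 6.11]{BCMN}, which is to identify the body
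with a known polyhedron and then use that sections multiply. The simplification
consists in removing the three arguments with broken lines on which the
original proofs rest.
\begin{enumerate}
\item In \cite[\S5]{BCMN} the multiplicativity of $\nu_\seed$ is deduced from
the formula for structure constants as counts of pairs of broken lines, first
for $\cA$ and then for the other three types. We observe instead that in all
four cases $\nu_\seed(f)$ is the least exponent of the Laurent polynomial $f$.
\item In the proof of \cite[Theorem 6.11]{BCMN} the translation by
$\nu_\seed(\tau)$ is handled by constructing new pairs of broken lines from old
ones. We divide by the unit $\tf_{\nu_\seed(\tau)}$ at the outset, so that no
translation is left to handle.
\item The theorem on line bundles has a separate proof in \cite{BCMN}. It uses
the positivity of the superpotential cone, the broken line convexity of the
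fibres of the weight map, and the main theorem of \cite{CMN}. Here both
theorems are instances of one elementary statement,
Proposition~\ref{prop:key}, and none of these three facts is used. The
wall-crossing formula (Corollary~\ref{cor:wall}) also becomes independent of
\cite{CMN}.
\end{enumerate}
From \cite{BCMN} we take only definitions. Beyond their hypotheses, the two
positivity theorems as stated there need just the shape \eqref{eq:pointed} of a
theta function, which is visible in its definition. The non-negativity of the
structure constants serves only to remove the requirement of a linear action.

Several of the ingredients are known. Functions of the shape
\eqref{eq:pointed} are the pointed elements of Qin \cite{Qin}. Lowest term
valuations were used by Rietsch and Williams \cite{RW} on Grassmannians and by
Fujita and Oya \cite{FO} on $\cA$-varieties, and they appear in
\cite[Lemma 5.17 and \S7]{BCMN} for the purpose of comparing valuations. Fujita
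and Oya also realize the polytopes of \cite{GHKK} as Newton--Okounkov bodies,
and for Schubert varieties they deduce wall-crossing from the way a basis is
relabeled under mutation \cite[\S4 and Proposition A]{FO}. These are the closest
precedents of Proposition~\ref{prop:key} and Corollary~\ref{cor:wall}; see also
\cite[Theorem C]{EHM}. Lemma~\ref{lem:unit} is a case of the classical fact that
a non-negative matrix with non-negative inverse is monomial \cite{DeM}. The
separate problem of showing that graded theta bases exist is treated in
\cite[Corollary 1.2]{CMMM}, which we do not use.

\subsection{Organization of the paper}
The setting is recalled in \S\ref{sec:prelim}. In \S\ref{sec:val} we prove two
lemmas and Proposition~\ref{prop:key}. We apply them to boundary divisors in
\S\ref{sec:div}, to line bundles in \S\ref{sec:lb}, and to changes of seed in
\S\ref{sec:wall}.

\section{Preliminaries}\label{sec:prelim}

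\subsection{Cluster varieties and their seed tori}\label{sec:tori}
We use the notation of \cite{GHK} and \cite[\S2]{BCMN}. The fixed data include
a lattice $N$ with a skew form $\{\cdot,\cdot\}$ and a finite index sublattice
$N^\circ$ with dual $M^\circ$. Fix a seed $\seed=(e_i)_{i\in I}$, and put
$v_i=\{e_i,\cdot\}\in M^\circ$ for each mutable index $i\in\Iuf$. A quotient
$\cA/T_H$ is determined by a saturated sublattice $H\subset N^\circ$, and a
fibre $\cXe$ by a saturated sublattice $H\subset N$. In both cases
$\{e_i,H\}=0$ for all $i\in\Iuf$.

Let $\Lambda$ be the character lattice of the seed torus $\cV_\seed$, so that
\[
\up(\cV):=H^0(\cV,\cO_\cV)\subset\Bbbk[\Lambda].
\]
The following table gives $\Lambda$ and defines vectors $u_i\in\Lambda$ for
$i\in\Iuf$.
\[
\begin{array}{c|cccc}
\cV & \cA & \cA/T_H & \cX & \cXe\\ \hline
\Lambda & M^\circ & H^\perp\subset M^\circ & N & N/H\\
u_i & v_i & v_i & e_i & e_i+H
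\end{array}
\]
Let $\Lambda^+$ be the set of sums $\sum a_iu_i$ with $a_i\in\Z_{\geq0}$ not all
zero. Cluster valuations are defined in \cite[\S5]{BCMN} under conditions that
ensure $0\notin\Lambda^+$, and we keep these conditions: the $v_i$ are linearly
independent for $\cA$ and $\cA/T_H$, and $H$ contains no non-trivial
non-negative combination of the $e_i$, $i\in\Iuf$, for $\cXe$. We fix any total
order on $\Lambda$ that is compatible with addition and has $u_i>0$ for all
$i$. The orders used in \cite{BCMN} are of this kind.

The seed identifies the tropical space $\Trop_\R(\cV^\vee)$ of the
Fock--Goncharov dual with $\Lambda_\R=\Lambda\otimes\R$, and its integral points
with $\Lambda$.\footnote{For $\cX$ and $\cXe$ the labels in \cite{BCMN} are
multiplied by a fixed positive integer $d$. We suppress this rescaling.}

\subsection{Theta functions}
Throughout we assume the \textbf{full Fock--Goncharov conjecture} for $\cV$.
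Thus the theta functions $\tf_m$, $m\in\Lambda$, form a basis of $\up(\cV)$, and
the numbers $\alpha(p,q,r)$ of \cite{GHKK} are the structure constants of this
basis. We recall two of its properties:
\begin{align}
\tf_m&=z^m+\sum_{u\in\Lambda^+}c_{m,u}\,z^{m+u}
&&\text{with } c_{m,u}\in\Bbbk,\label{eq:pointed}\\
\tf_p\tf_q&=\sum_{r\in\Lambda}\alpha(p,q,r)\,\tf_r
&&\text{with } \alpha(p,q,r)\in\Z_{\geq0}.\label{eq:nonneg}
\end{align}
For $\cA$, and in particular for $\cAp$, formula \eqref{eq:pointed} is read off
from the definition of $\tf_m$ as a sum over broken lines \cite[\S3]{GHKK}: the
straight line contributes $z^m$, and each bend adds an element of $\Lambda^+$ to
the exponent. The theta functions on $\cX$ are those on $\cAp$ whose label lies
in the image of the embedding $n\mapsto(p^*(n),n)$ of $N$. This embedding sends
$e_i$ to the vector $v_i$ of $\cAp$, so \eqref{eq:pointed} holds for $\cX$.
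Formula \eqref{eq:nonneg} for $\cA$ and $\cX$ is
\cite[Theorem 0.3(1), (2), (5)]{GHKK}. Both formulas pass to $\cA/T_H$, whose
theta functions are those on $\cA$ with label in $H^\perp$, and to $\cXe$, whose
theta functions are the restrictions of those on $\cX$.

For a subset $S\subset\Lambda_\R$ we write
\[
\spn(S):=\bigoplus_{m\in S\cap\Lambda}\Bbbk\,\tf_m\subset\up(\cV).
\]

\begin{definition}[{\cite[\S8]{GHKK}, \cite[Definition 6.6]{BCMN}}]
A closed set $S\subset\Lambda_\R$ is \textbf{positive} if, for all integers
$k,l\geq1$, the conditions $p\in kS\cap\Lambda$, $q\in lS\cap\Lambda$ and
$\alpha(p,q,r)\neq0$ imply $r\in(k+l)S$.
\end{definition}

\begin{definition}[{\cite[Definition 6.10]{BCMN}}]\label{def:linear}
A set $L\subset\Lambda$ is \textbf{linear} if each product $\tf_a\tf_b$ with
$a,b\in L$ is a multiple of a single $\tf_r$ with $r\in L$, and each $a\in L$
admits $b\in L$ with $\tf_a\tf_b=1$. It \textbf{acts linearly} if $\tf_a\tf_m$
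is a multiple of a single theta function for all $a\in L$ and $m\in\Lambda$.
\end{definition}

\subsection{Partial minimal models and graded theta bases}
A \textbf{cluster structure of type $\cV$} on a smooth scheme $V$ is a
birational map $\Phi:\cV\dashrightarrow V$ that is an isomorphism after removing
closed subsets of codimension at least two from both sides. We use $\Phi$ to
identify the function fields, the rings of regular functions and the canonical
volume forms $\Omega$ of $\cV$ and $V$. An open embedding $V\subset Y$ into a
normal variety is a \textbf{partial minimal model} if $\Omega$ has a simple pole
along each of the prime divisors $D_1,\dots,D_s$ contained in $Y\setminus V$.
When $Y$ is projective it is called a \textbf{minimal model}.

Each $D_j$ determines a theta function on $\cV^\vee$. We denote its
tropicalization by $\varphi_j:\Lambda_\R\to\R$. All we need to know about
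$\varphi_j$ is that, as the tropicalization of a positive Laurent polynomial, it
is a minimum of finitely many rational linear forms. For $D'=\sum_jc_jD_j$ with
$c_j\in\Z$, the set
\[
P(D'):=\{x\in\Lambda_\R\mid\varphi_j(x)\geq-c_j\text{ for all }j\}
\]
is therefore a rational polyhedron, and $P(kD')=kP(D')$ for $k\geq1$. The
graded pieces $R_k(D')=H^0(Y,\cO(kD'))$ of the section ring $R(D')$ are
subspaces of $\up(\cV)$.

\begin{definition}[{\cite[Definitions 6.9 and 4.8]{BCMN}}]
The ring $R(D')$ has a \textbf{graded theta basis} if $R_k(D')=\spn(P(kD'))$ for
all $k\geq0$. The cone $\Xi_Y:=P(0)$ is the \textbf{superpotential cone}, and
$V\subset Y$ has \textbf{enough theta functions} if $H^0(Y,\cO_Y)=\spn(\Xi_Y)$.
\end{definition}

\section{Valuations and spans of theta functions}\label{sec:val}

\begin{definition}[{\cite[\S5]{BCMN}}]\label{def:val}
The \textbf{cluster valuation} of a non-zero function
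$f=\sum_mc_m\tf_m\in\up(\cV)$ is $\nu_\seed(f):=\min\{m\mid c_m\neq0\}$.
\end{definition}

\begin{lemma}\label{lem:lowest}
The vector $\nu_\seed(f)$ is the least exponent of $f\in\Bbbk[\Lambda]$. Hence
$\nu_\seed$ is the restriction of the lowest term valuation of $\Bbbk(\cV)$, and
in particular $\nu_\seed(fg)=\nu_\seed(f)+\nu_\seed(g)$.
\end{lemma}

\begin{proof}
Let $m=\nu_\seed(f)$. By \eqref{eq:pointed}, every exponent of $f-c_mz^m$ is
greater than $m$.
\end{proof}

We write $\nu_\seed$ also for this valuation of $\Bbbk(\cV)$.

\begin{lemma}\label{lem:unit}
If $\tf_a\tf_b=1$, then $\tf_b\tf_m=\tf_{m-a}$ for all $m\in\Lambda$.
\end{lemma}

\begin{proof}
We have
\[
\tf_m=\tf_a(\tf_b\tf_m)=\sum_r\alpha(b,m,r)\,\tf_a\tf_r.
\]
Since $\nu_\seed(\tf_a\tf_r)=a+r$, the function $\tf_{a+r}$ occurs in
$\tf_a\tf_r$. By \eqref{eq:nonneg} nothing cancels on the right, so
$\alpha(b,m,r)\neq0$ forces $a+r=m$. Thus $\tf_b\tf_m$ is a multiple of a single
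theta function. Taking lowest terms in $\tf_a\tf_b=1$ gives $b=-a$. So
$\tf_b\tf_m$ has lowest term $z^{m-a}$, and it equals $\tf_{m-a}$.
\end{proof}

If $a$ lies in a linear subset that acts linearly, as in
\cite[Theorem 6.11]{BCMN}, then only the last two sentences of this proof are
needed. Non-negativity is used nowhere else in this note.

\begin{proposition}\label{prop:key}
Let $P\subset\Lambda_\R$ be a rational polyhedron such that the spaces
$R_k:=\spn(kP)$ satisfy $R_kR_l\subset R_{k+l}$ for all $k,l\geq1$. Then $P$ is
positive and
\[
P=\overline{\conv\Bigl(\,\bigcup_{k\geq1}\tfrac1k\,
\nu_\seed(R_k\setminus\{0\})\Bigr)}.
\]
If every $R_k$ is finite dimensional, then $P$ is bounded.
\end{proposition}

\begin{proof}
If $p\in kP\cap\Lambda$ and $q\in lP\cap\Lambda$, then
$\tf_p\tf_q\in R_{k+l}=\spn((k+l)P)$. This says that $P$ is positive.

By Definition~\ref{def:val}, $\nu_\seed(R_k\setminus\{0\})=kP\cap\Lambda$. So
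the union in the statement is the set of rational points of $P$. It is dense in
$P$, which is closed and convex.

If $P$ is unbounded, then some $kP$ contains a ray $m+\R_{\geq0}u$ with
$m,u\in\Lambda$ and $u\neq0$. In that case $R_k$ is infinite dimensional.
\end{proof}

\section{Newton--Okounkov bodies}\label{sec:no}

\subsection{Newton--Okounkov bodies for boundary divisors}\label{sec:div}
The \textbf{Newton--Okounkov body} of a Weil divisor $D'$ and a non-zero section
$\tau\in R_1(D')$ is
\[
\Delta_{\nu_\seed}(D',\tau):=\overline{\conv\Bigl(\,\bigcup_{k\geq1}
\bigl\{\tfrac1k\,\nu_\seed(f/\tau^k)\bigm| f\in R_k(D')\setminus\{0\}\bigr\}
\Bigr)}.
\]

\begin{theorem}\label{thm:main}
Let $\cV$ be one of $\cA$, $\cX$, $\cA/T_H$ and $\cXe$, as in
\S\ref{sec:prelim}, and let $V\subset Y$ be a partial minimal model of a scheme
with a cluster structure of type $\cV$. Let $D'=\sum_jc_jD_j$ be such that
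$R(D')$ has a graded theta basis. Let $0\neq\tau\in R_1(D')$ and
$a=\nu_\seed(\tau)$. Assume that $\tf_a\tf_b=1$ for some $b\in\Lambda$, which is
the case if $a$ lies in a linear subset. Then
\[
\Delta_{\nu_\seed}(D',\tau)=P(D')-a,
\]
and this rational polyhedron is positive. It is a polytope if $Y$ is projective.
\end{theorem}

\begin{proof}
Put $P=P(D')-a$ and $R_k=\tf_a^{-k}R_k(D')$. Then $R_kR_l\subset R_{k+l}$,
because $R(D')$ is a graded ring. The graded theta basis and
Lemma~\ref{lem:unit} give
\begin{equation}\label{eq:ring}
R_k=\tf_b^{\,k}\,\spn(kP(D'))=\spn(kP(D')-ka)=\spn(kP).
\end{equation}
Since $\tau$ and $\tf_a$ have the same valuation,
$\nu_\seed(f/\tau^k)=\nu_\seed(\tf_a^{-k}f)$ for all non-zero $f\in R_k(D')$. So
$\Delta_{\nu_\seed}(D',\tau)$ is the closed convex hull appearing in
Proposition~\ref{prop:key}. That proposition gives all the assertions, since the
$R_k$ are finite dimensional when $Y$ is projective.
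\end{proof}

\begin{remark}
One could allow the theta functions on $\cV^\vee$ to be infinite series, so that
$\varphi_j$ is an infimum of linear forms and $P$ is merely closed and convex.
The same proof then shows that $\Delta_{\nu_\seed}(D',\tau)$ and $P$ have the
same rational points. The body is still positive, because positivity of a closed
set depends only on its rational points.
\end{remark}

\begin{example}
The hypothesis on $\tau$ cannot be omitted. Consider the $\cA$-variety with one
exchange relation $xx'=1+y$, where $y$ is frozen. Its theta functions are
$\tf_{(i,j)}=x^iy^j$ for $i\geq0$ and $\tf_{(i,j)}=(x')^{-i}y^j$ for $i\leq0$.
Take $Y=\mathbb P^2$ with affine coordinates $x,x'$. The boundary consists of
the conic $y=0$ and the line $D_1$ at infinity. The space $R_k(2D_1)$ of
polynomials of degree at most $2k$ is $\spn(kP)$, where $P$ is the triangle
given by $j\geq0$ and $|i|+2j\leq2$. The sections $\tau=1$ and $\tau=y$ give the
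positive bodies $P$ and $P-(0,1)$. The section $\tau=x$ gives
$\Delta=P-(1,0)$, which contains $(1,0)$ and $(-1,1)$. It is not positive,
because $\tf_{(1,0)}\tf_{(-1,1)}=\tf_{(0,1)}+\tf_{(0,2)}$ and
$(0,2)\notin2\Delta$.
\end{example}

\subsection{Newton--Okounkov bodies for line bundles}\label{sec:lb}
Let $Y$ be a normal projective variety with $\Pic(Y)$ free of finite rank. Its
universal torsor $\pi:\UT_Y\to Y$ is a Zariski locally trivial principal bundle
under the torus with character lattice $\Pic(Y)$, and $H^0(Y,\lb)$ is the space
of regular functions of weight $[\lb]$ on $\UT_Y$.

Let $V\subset\UT_Y$ be a partial minimal model, where
$\Phi:\cA\dashrightarrow V$ is a cluster structure of type $\cA$. Let
$H\subset N^\circ$ be as in \S\ref{sec:tori}. The \textbf{Picard property}
\cite[Definition 6.19]{BCMN} means that $H^*$ is identified with $\Pic(Y)$ in
such a way that $\Phi$ intertwines the actions of $T_H$ on $\cA$ and on $\UT_Y$.
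The character $z^m$ then has weight $w(m)$, where $w:M^\circ_\R\to H^*_\R$ is
restriction to $H$. In the chart given by $\seed$, the map $w$ is the
tropicalization of the fibration $\cA^\vee\to T_{H^*}$. Put
\[
\Delta_{\nu_\seed}(\lb):=\overline{\conv\Bigl(\,\bigcup_{k\geq1}\tfrac1k\,
\nu_\seed\bigl(H^0(Y,\lb^{\otimes k})\setminus\{0\}\bigr)\Bigr)}.
\]

\begin{theorem}\label{thm:lb}
Assume that $V\subset\UT_Y$ has enough theta functions and that $H$ has the
Picard property. For every line bundle $\lb$ on $Y$,
\[
\Delta_{\nu_\seed}(\lb)=w^{-1}([\lb])\cap\Xi_{\UT_Y},
\]
and this set is a positive rational polytope (possibly empty).
\end{theorem}

\begin{proof}
Let $P$ be the right hand side. Since $w(v_i)=0$ for $i\in\Iuf$, formula
\eqref{eq:pointed} shows that $\tf_m$ has weight $w(m)$, as was also noted in
\cite[Proposition 3.14]{BCMN}. Taking the part of weight $k[\lb]$ in
$H^0(\UT_Y,\cO_{\UT_Y})=\spn(\Xi_{\UT_Y})$ gives
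\begin{equation}\label{eq:ringlb}
H^0(Y,\lb^{\otimes k})=\spn(kP)\qquad\text{for all }k\geq1.
\end{equation}
These spaces are finite dimensional and are the graded pieces of the section
ring of $\lb$, so Proposition~\ref{prop:key} applies.
\end{proof}

The introduction of \cite{BCMN} adds one more assertion to this theorem; see
also \cite[Remark 6.22]{BCMN}. It is unrelated to positivity, and we include a
proof for completeness.

\begin{proposition}\label{prop:quotient}
If $H$ has the Picard property, then $V':=\pi(V)$ has a cluster structure of
type $\cA/T_H$ and $V'\subset Y$ is a minimal model.
\end{proposition}

\begin{proof}
Write $T=T_H$. The set $V'$ is open, and it is smooth because $V\to V'$ is
smooth and surjective. Choose an open set $U\subset\cA$ on which $\Phi$ is an
open embedding, with $\cA\setminus U$ and $V\setminus\Phi(U)$ of codimension at
least two. By equivariance $\Phi$ extends to a local isomorphism
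$T\cdot U\to\UT_Y$. This map is injective, since any two points of $T\cdot U$
are moved into $U$ by a general element of $T$. It therefore induces an
isomorphism $(T\cdot U)/T\cong\pi(\Phi(U))$. The complements of these open sets
in $\cA/T$ and in $V'$ pull back into $\cA\setminus U$ and $V\setminus\Phi(U)$,
so they have codimension at least two. This gives the cluster structure.

Let $\Omega'$ be the volume form of $V'$. On a seed torus we have, up to a
non-zero constant,
\[
\Omega=\pi^*\Omega'\wedge d\log t_1\wedge\dots\wedge d\log t_\rho,
\]
where the $t_i$ are characters whose weights form a basis of $H^*$. As $\Omega'$
is a top form on $Y$, the right hand side does not change when the $t_i$ are
multiplied by non-zero rational functions on $Y$. Given a prime divisor
$E\subset Y\setminus V'$, we may thus take the $t_i$ to be the fibre coordinates
in a trivialization of $\pi$ near the generic point of $E$. Hence the order of
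$\Omega'$ along $E$ equals the order of $\Omega$ along $\pi^{-1}(E)$. This order
is $-1$, because $\pi^{-1}(E)$ is a prime divisor disjoint from $V$.
\end{proof}

\subsection{Change of seed}\label{sec:wall}
Let $\seed'$ be a second seed with a cluster valuation. The two identifications
of $\Trop_\R(\cV^\vee)$ with $\Lambda_\R$ differ by a tropicalized cluster
transformation $\mu$. This is a homeomorphism that preserves $\Lambda$ and
commutes with positive scaling. Theta functions are labeled by tropical points,
so the function with label $m$ for $\seed$ has label $\mu(m)$ for $\seed'$; see
\cite[Proposition 3.6]{GHKK}.

\begin{corollary}[{cf.\ \cite[Theorems 6.32 and 6.34]{BCMN}}]\label{cor:wall}
In Theorem~\ref{thm:main}, if $\tau$ is a theta function then
$\Delta_{\nu_{\seed'}}(D',\tau)=\mu(\Delta_{\nu_\seed}(D',\tau))$. In
Theorem~\ref{thm:lb}, $\Delta_{\nu_{\seed'}}(\lb)=\mu(\Delta_{\nu_\seed}(\lb))$.
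\end{corollary}

\begin{proof}
The hypotheses do not depend on the seed, since the $\varphi_j$ are functions on
$\Trop_\R(\cV^\vee)$ and $\tau=\tf_a$. By \eqref{eq:ring} and \eqref{eq:ringlb},
in either seed the lattice points of the $k$-th dilation of the body are the
labels of the theta functions in $\tau^{-k}R_k(D')$, respectively in
$H^0(Y,\lb^{\otimes k})$. These spaces do not depend on the seed. So $\mu$
matches the rational points of the two bodies, and we take closures.
\end{proof}

\end{document}
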